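# The Poincaré–Birkhoff–Witt property can be checked modulo torsion syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shepler and Witherspoon proved that the Braverman–Gaitsgory conditions characterize the PBW deformations of $S\#G$ when $S$ is Koszul and $G$ is finite. Extensions beyond the Koszul case require Jacobi conditions in all degrees up to the top degree of $\operatorname{Tor}_3$. We prove a criterion, over an arbitrary base ring, that needs no such bound: if the PBW property fails, then the syzygies left unchecked admit a nonzero bimodule map of negative degree to the algebra. The Shepler–Witherspoon theorem therefore holds for a larger class of quadratic algebras, including one with infinite-dimensional $\operatorname{Tor}_3$. For every reduced commutative $S$ we also bound the degrees that must be checked by a linear function of the codimension. This bound is sharp in the quadratic case.

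## 1. Introduction

### 1.1 Setting

Let $\mathcal T$ be a ring with an exhaustive multiplicative filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$, where $1\in F_0$. Put $B=F_0$ and $T=\operatorname{gr}\mathcal T$. Let $P\subset\mathcal T$ be a $B$-subbimodule. Its leading terms form the graded bimodule
$$R=\bigoplus_n\big((P\cap F_n)+F_{n-1}\big)/F_{n-1}\subset T.$$
Put $I=(R)$, $A=T/I$ and $U=\mathcal T/(P)$. We call $P$ **PBW** if the canonical surjection $A\to\operatorname{gr}U$ is bijective. The **Jacobi condition in degree $n$** is
$$(J_n)\qquad P_n\cap F_{n-1}=P_{n-1},\qquad\text{where }P_n=\sum_{a+b+c\le n}F_a\,(P\cap F_b)\,F_c .$$

Throughout, $k$ is a field of any characteristic, and $\otimes$ means $\otimes_k$.

Shepler and Witherspoon consider a quadratic algebra $S=T(V)/(R_S)$ on which a group $G$ acts by graded automorphisms. They take $B=kG$, $M=V\otimes kG$ and $\mathcal T=T_B(M)=T(V)\#G$. Their relations form a subbimodule $P\subset F_2$ whose projection to degree 2 is $R_S\otimes kG$. Their first condition is

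**(I)** $P\cap F_1=0$.

It gives $R=R_S\otimes kG$ and $P=\{x-\alpha(x)-\beta(x):x\in R\}$ for bimodule maps $\alpha:R\to M$ and $\beta:R\to B$. On $(R\otimes_BM)\cap(M\otimes_BR)$ put $\hat\alpha=\alpha\otimes1-1\otimes\alpha$ and $\hat\beta=\beta\otimes1-1\otimes\beta$. The other conditions are

**(i)** $\operatorname{im}\hat\alpha\subset R$,  **(ii)** $\alpha\hat\alpha=-\hat\beta$,  **(iii)** $\beta\hat\alpha=0$.

**Theorem** [SW1, Theorem 5.4]. *If $S$ is a finitely generated Koszul algebra and $G$ is finite, then $S\#G\to\operatorname{gr}U$ is bijective if and only if (I) and (i)–(iii) hold.*

### 1.2 The best previous results

The case $G=1$ is due to Braverman–Gaitsgory [BG] and Polishchuk–Positselski [PP]. The theorem has since been extended to:

- Hopf actions, by Walton–Witherspoon [WW];
- Koszul algebras over nonsemisimple rings, by He–Van Oystaeyen–Zhang [HVZ];
- deformations of both the Hopf action and the relations, by Shepler–Witherspoon [SW2];
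- Koszul rings with finitely generated projective components over any base ring, by Positselski [Po].

All of these assume Koszulity. Beyond the Koszul case, the known theorems are governed by
$$t_3(A)=\sup\{n:\operatorname{Tor}_3^A(B,B)_n\ne0\}.$$
They are due to Berger–Ginzburg [BeG], Cassidy–Shelton [CS] and Ardizzoni–Saracco–Ştefan [ASS].

The last is the most general result of this kind that I know. It assumes that $\mathcal T=T_B(A_1)$, that $R\cap(T_+I+IT_+)=0$, and that $A_1$ and $R$ are projective left $B$-modules. It also assumes that $P$ is obtained from $R$ by a bimodule map adding lower-order terms. The conclusion is that $P$ is PBW if and only if $(J_n)$ holds for all $n\le t_3(A)$. (Our index $n$ is one more than that of [CS, ASS].)

For quadratic $A$, these results show that the cubic conditions (i)–(iii) suffice only when $t_3(A)\le3$. They give no bound on the degrees to be checked when $t_3(A)=\infty$.

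### 1.3 New results

In the general setting of §1.1, let $C$ be the quotient of $T\otimes_BR\otimes_BT$ by the span of the *trivial syzygies*
$$arb\otimes r'\otimes c-a\otimes r\otimes br'c\qquad(a,b,c\in T,\ r,r'\in R).$$
Multiplication induces a map $\partial:C\to T$ with image $I$, and
$$\partial(u)\,v=u\,\partial(v)\qquad(u,v\in C).\tag{1}$$
By (1), $I$ annihilates $\Pi=\ker\partial$ on both sides. So $\Pi$ is a graded $A$-bimodule, the **bimodule of syzygies**. Put
$$\Pi^{(m)}=\Pi/A\,\Pi_{\le m}A.$$

**Theorem 1.** *Let $\mathcal T$ and $P$ be arbitrary. Suppose that there is no nonzero homogeneous $A$-bimodule map $\Pi^{(m)}\to A$ of negative degree. Then $P$ is PBW if and only if $(J_1),\dots,(J_m)$ hold.*

The hypothesis $t_3(A)\le m$ of the earlier theorems forces $\Pi^{(m)}=0$ (see §3). Theorem 1 allows $\Pi^{(m)}$ to be nonzero, and even infinitely generated.

For the applications, let $S=T(V)/\mathfrak a$, where $\mathfrak a$ is generated in degrees $2,\dots,d$ and $d\ge2$. A **filtered presentation over $S$** is a pair $(\mathcal T,P)$ such that:

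- $\mathcal T$ is a filtered $k$-algebra with $V\subset F_1$, and multiplication $T(V)_{\le n}\otimes B\to F_n$ is bijective for all $n$;
- $P\subset F_d$, and $I=\mathfrak a\otimes B$ inside $T=T(V)\otimes B$.

Then $A=S\otimes B$. This covers skew group algebras and Hopf smash products, even when the action is deformed (§4.3).

For quadratic $S$ we take $d=2$. Put $W_3=(R_S\otimes V)\cap(V\otimes R_S)$, and let $\mathcal H(S)$ be the middle homology of the following part of the bimodule Koszul complex $K(S)$ (see [BLS, §2.1]):
$$S\otimes W_3\otimes S\longrightarrow S\otimes R_S\otimes S\longrightarrow S\otimes V\otimes S .$$
We write $\operatorname{Hom}_S$ for homomorphisms of left modules.

**Theorem 2.** *Let $S$ be any quadratic $k$-algebra.*

*(a) Let any group $G$ act on $S$ by graded automorphisms, and on $S\#G$ by conjugation. Suppose that there is no nonzero $G$-equivariant $S$-bimodule map $\mathcal H(S)\to S\#G$ of negative degree. Then $S\#G\to\operatorname{gr}U$ is bijective if and only if (I) and (i)–(iii) hold.*

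*(b) Suppose that $\operatorname{Hom}_S(\mathcal H(S),S)=0$, as happens when $S$ is a domain and $\mathcal H(S)$ is a torsion left module. Then (a) applies to every $G$. More generally, any filtered presentation over $S$ is PBW if and only if $(F_1P+PF_1)\cap F_2=P$.*

A Koszul algebra has $\mathcal H(S)=0$, so Theorem 2 contains [SW1, Theorem 5.4].

For reduced commutative algebras, the hypothesis of (b) can be verified by computing the rank of a matrix. For these algebras we also get a bound with no homological hypothesis.

**Theorem 3.** *Let $S=k[x_1,\dots,x_\nu]/\mathfrak b$, where $\mathfrak b$ is a radical ideal generated by forms of degrees $2,\dots,d$.*

*(a) Let $d=2$ and $\mu=\dim\mathfrak b_2$. Suppose that the matrix of linear syzygies on a basis of $\mathfrak b_2$ has rank $\mu-\operatorname{ht}\mathfrak p$ modulo each minimal prime $\mathfrak p$ of $\mathfrak b$. Then $\operatorname{Hom}_S(\mathcal H(S),S)=0$.*

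*(b) For any $d$, let $c\ge1$ bound the heights of the minimal primes of $\mathfrak b$. (If $d=2$, primes of height $\dim\mathfrak b_2$ may be ignored.) Then a filtered presentation over $S$ is PBW if and only if $(J_n)$ holds for all*
$$n\le c(d-1)+d.$$

*(c) For $d=2$ and every $c\ge1$, the bound $c+2$ in (b) cannot be lowered.*

The next theorem shows that Theorem 2 reaches algebras that the results of §1.2 do not. Note that $t_3(S\#G)=t_3(S)$, because $S\#G$ is free over $S$ and $(S\#G)\otimes_Sk=kG$.

**Theorem 4.** *Over every field there are finitely generated quadratic algebras $S$ with $\operatorname{Hom}_S(\mathcal H(S),S)=0$ of the following kinds:*

*(a) for each $n\ge4$, a reduced commutative algebra with an action of $\mathfrak S_n\times GL_2(k)$ and with $t_3(S)\ge n$;*

*(b) an algebra on 13 generators with $\operatorname{Tor}_3^S(k,k)_n\ne0$ for every $n\ge4$.*

Finally, the case $\Pi^{(m)}=0$ of Theorem 1 removes the projectivity and splitting hypotheses from [ASS].

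**Theorem 5.** *Suppose that $T=T_B(M)$, for any ring $B$ and any bimodule $M$ in degree 1, and that $R_0=0$. Suppose that $t_3(A)\le m$, and that $R_n\cap(T_+I+IT_+)=0$ for $n>m$ (which is automatic if $P\subset F_m$). Then $P$ is PBW if and only if $(J_1),\dots,(J_m)$ hold.*

**Sources of ideas.** The use of a central homogenizing element comes from [PP, CS, ASS], and the search for the first order at which a deformation fails comes from [BG]. The bimodule $\Pi$ is the ring analogue of the module of identities among relations of a group presentation; compare Higgins's Baer invariant [Hi]. Theorem 1 is a noncommutative relative of the principle, going back to Hironaka's lemma, that flatness can be tested at the generic points of a reduced fibre; compare [K]. The class in Lemma 5.3 is the classical fundamental class in the canonical module. For degree bounds obtained from canonical modules, see [CU].

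## 2. Proof of Theorem 1

Form the graded ring $E=\bigoplus_nF_n/P_n$, and let $z\in E_1$ be the class of $1\in F_1$. The element $z$ is central. Its annihilator $N$ has components
$$N_{n-1}=(P_n\cap F_{n-1})/P_{n-1}.$$
Thus $(J_n)$ says that $N_{n-1}=0$.

The image of $P_n$ in $T_n$ is $I_n$, so $E/zE=A$. Since $(P)=\bigcup_nP_n$, the $z$-power torsion in $E_n$ is $((P)\cap F_n)/P_n$. Also $\operatorname{gr}_nU=F_n/\big(F_{n-1}+((P)\cap F_n)\big)$. Hence
$$\ker(A\to\operatorname{gr}U)\ \text{ is the image in }E/zE\text{ of the }z\text{-power torsion of }E.\tag{2}$$

**Step 1: $\Pi$ surjects onto $N$.** For $a\in F_i$, $p\in P\cap F_j$ and $c\in F_l$ with $i+j+l=n$, put
$$\theta(\bar a\otimes\bar p\otimes\bar c)=apc+P_{n-1}\in P_n/P_{n-1}.$$
This is independent of the lifts $a,p,c$, and it is $B$-balanced. It takes the same value on the two terms of a trivial syzygy. So it defines a surjective $T$-bimodule map $\theta:C\to\bigoplus_nP_n/P_{n-1}$.

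The composite of $\theta$ with $P_n/P_{n-1}\to F_n/F_{n-1}$ is $\partial$. Therefore
$$\theta(\Pi_n)=N_{n-1}.\tag{3}$$
Thus $\theta$ restricts to a surjective $A$-bimodule map $\Pi\to N$ of degree $-1$.

**Step 2: if $N\ne0$, it has a nonzero map to $A$.** Suppose $N\neq0$. Since $z^jE$ lives in degrees $\ge j$, there is a largest $j\ge0$ with $N\subset z^jE$. We claim that
$$\operatorname{Ann}(z^i)\subset z^{j-i+1}E\qquad(0\le i\le j).$$
This is clear for $i=0$. Let $1\le i\le j$ and $z^ie=0$. By induction, $ze=z^{j-i+2}e'$ for some $e'$. Then
$$e-z^{j-i+1}e'\in N\subset z^jE\subset z^{j-i+1}E,$$
which proves the claim.

In particular $\operatorname{Ann}(z^j)\subset zE$. So multiplication by $z^j$ is a bimodule isomorphism $A=E/zE\to z^jE/z^{j+1}E$. Define
$$\varphi:\ \Pi\xrightarrow{\ \theta\ }N\longrightarrow z^jE/z^{j+1}E\cong A.$$
This is an $A$-bimodule map of degree $-1-j$. It is nonzero by (3) and the maximality of $j$.

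If $\theta(s)=z^je$, then $\varphi(s)$ is the class of $e$, and $z^{j+1}e=0$. By (2), the image of $\varphi$ lies in $\ker(A\to\operatorname{gr}U)$. So $P$ is not PBW.

**Step 3: conclusion.** If $N=0$, then $P$ is PBW by (2). Together with Step 2, this shows that $P$ is PBW if and only if all $(J_n)$ hold.

Now assume $(J_1),\dots,(J_m)$. By (3), $\theta$ kills $\Pi_{\le m}$. If $N$ were nonzero, $\varphi$ would induce a nonzero bimodule map $\Pi^{(m)}\to A$ of negative degree, contrary to the hypothesis. Hence $N=0$, and $P$ is PBW. ∎

## 3. Comparison with $\operatorname{Tor}_3$, without flatness

**Proposition 3.1.** *Let $T=T_B(M)$ with $M$ in degree 1, and let $R_0=0$. Put $Q=\Pi/(A_+\Pi+\Pi A_+)$. If $R_n\cap(T_+I+IT_+)=0$, then $Q_n$ is a quotient of $\operatorname{Tor}_3^A(B,B)_n$.*

*Proof.* Shifting dimensions on both sides gives $\operatorname{Tor}_3^A(B,B)\cong\operatorname{Tor}_1^A(A_+,A_+)$.

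Choose a graded free left $T$-module $L$ and a graded surjection $\varepsilon:L\to T_+$. Put $K=\varepsilon^{-1}(I)$. The sequence $0\to K/IL\to L/IL\to A_+\to0$ is exact, and $L/IL$ is free over $A$. Hence
$$\operatorname{Tor}_1^A(A_+,A_+)=X/X',\qquad X=\{\xi\in T_+\otimes_TK:\operatorname{mult}(\xi)\in IL\}.$$
Here $X'$ is spanned by the elements $x\otimes\kappa$ and $t\otimes xl$, with $x\in I$, $\kappa\in K$, $t\in T_+$ and $l\in L$.

Put $\bar C=C/(T_+\Pi+\Pi T_+)$, so that $Q=\ker(\partial:\bar C\to T)$. Define
$$\ell:T_+\otimes_TK\to\bar C,\qquad \ell(t\otimes\kappa)=tv\quad\text{where }\partial v=\varepsilon(\kappa),$$
$$\rho:IL=I\otimes_TL\to\bar C,\qquad \rho(xl)=u\,\varepsilon(l)\quad\text{where }\partial u=x.$$
These maps are well defined because $u$ and $v$ are unique modulo $\Pi$.

On $X$ put $\Phi=\ell-\rho\circ\operatorname{mult}$. Then $\partial\Phi=0$. Identity (1) gives $\Phi(x\otimes\kappa)=0$. Also $\Phi(t\otimes xl)=tu\varepsilon(l)-tu\varepsilon(l)=0$. So $\Phi$ induces a graded map $X/X'\to Q$.

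To see that this map is onto in degree $n$, let $s\in\Pi_n$ and write
$$s=1\otimes r\otimes1+\sum_it_iv_i+\sum_ju_jt'_j,\qquad r\in R_n,\quad t_i,t_j'\in T_+,\quad v_i,u_j\in C.$$
Applying $\partial$ gives $r\in T_+I+IT_+$, so $r=0$. Choose $\kappa_i\in K$ and $l_j\in L$ with $\varepsilon(\kappa_i)=\partial v_i$ and $\varepsilon(l_j)=t_j'$. Then
$$w=\sum_it_i\kappa_i+\sum_j\partial(u_j)l_j\in T_+L\cap\ker\varepsilon .$$

Since $T_+=M\otimes_BT$, multiplication $T_+\otimes_TT_+\to T_+$ is injective. The exact sequence
$$T_+\otimes_T\ker\varepsilon\to T_+\otimes_TL=T_+L\to T_+\otimes_TT_+$$
now shows that $w=\operatorname{mult}(\xi_0)$, for some $\xi_0\in T_+\otimes_TK$ coming from $T_+\otimes_T\ker\varepsilon$. Note that $\ell(\xi_0)=0$.

Put $\xi=\sum_it_i\otimes\kappa_i-\xi_0$. Then $\operatorname{mult}(\xi)=-\sum_j\partial(u_j)l_j$, so $\xi\in X$. Finally, $\Phi(\xi)=\sum_it_iv_i+\sum_ju_jt_j'$ is the class of $s$. ∎

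**Proof of Theorem 5.** By Proposition 3.1, $\Pi_n\subset A_+\Pi+\Pi A_+$ for all $n>m$. Induction on $n$ gives $\Pi^{(m)}=0$, and Theorem 1 applies. ∎

## 4. Group actions and smash products

### 4.1 Reduction to $S$

Let $S=T(V)/\mathfrak a$ be as in §1.3, and put $R_S=\mathfrak a_2\oplus\dots\oplus\mathfrak a_d$. Write $C(S)$, $\Pi(S)$ and $\Pi^{(m)}(S)$ for the objects attached to the relations $R_S\subset T(V)$ over the base $k$.

**Lemma 4.1.** *Let $(\mathcal T,P)$ be a filtered presentation over $S$, and let $m\ge d$. Suppose that there is no nonzero $S$-bimodule map $\Pi^{(m)}(S)\to A$ of negative degree. Then $P$ is PBW if and only if $(J_1),\dots,(J_m)$ hold.*

*The hypothesis holds whenever $\operatorname{Hom}_S(\Pi^{(m)}(S),S)=0$. If $T=T(V)\#G$, it is enough to assume it for $G$-equivariant maps.*

*Proof.* Necessity was shown in §2. Assume $(J_1),\dots,(J_m)$. Then $P_d\cap F_j=P_j$ for $j\le d$. Replacing $P$ by $P_d$ therefore changes none of $P_n$, $I$ and $U$. After this replacement, $R=I_{\le d}=R_S\otimes B$.

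Both $T=T(V)\otimes B$ and $R=R_S\otimes B$ are free right $B$-modules. So
$$T\otimes_BR\otimes_BT=\big(T(V)\otimes R_S\otimes T(V)\big)\otimes B,$$
and the multiplication map to $T$ is that of $T(V)$ tensored with $\operatorname{id}_B$. Hence the natural $S$-bimodule map $\iota:\Pi(S)\to\Pi$ satisfies $\Pi=\iota(\Pi(S))\,B$.

An $A$-bimodule map $\varphi:\Pi^{(m)}\to A$ is thus determined by the $S$-bimodule map $\varphi\iota:\Pi^{(m)}(S)\to A$. In the group case $\iota({}^gs)=g\,\iota(s)\,g^{-1}$, so $\varphi\iota$ is equivariant. Now apply Theorem 1.

Finally, $A=S\otimes B$ is a free left $S$-module, so $\operatorname{Hom}_S(\Pi^{(m)}(S),S)=0$ implies the hypothesis. ∎

**Lemma 4.2.** *If $S$ is quadratic, there is a natural isomorphism $\Pi^{(3)}(S)\cong\mathcal H(S)$.*

*Proof.* Write $C=C(S)$. By (1), $\mathfrak aC=C\mathfrak a$, and so $C/\mathfrak aC=S\otimes R_S\otimes S$.

Since $\mathfrak a\,\Pi(S)=0$, the surjection $\mathfrak a\otimes_{T(V)}C\to\mathfrak aC$ factors through $\mathfrak a\otimes_{T(V)}\mathfrak a$. The latter maps isomorphically onto $\mathfrak a^2$, because one-sided ideals of a free algebra are free modules. So $\partial$ maps $\mathfrak aC$ isomorphically onto $\mathfrak a^2$. It follows that
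$$\Pi(S)\cong\ker\big(S\otimes R_S\otimes S\to\mathfrak a/\mathfrak a^2\big).$$

The universal derivation of $T(V)$ induces an injection $\mathfrak a/\mathfrak a^2\to S\otimes V\otimes S$ [L, BD]. The resulting composite $S\otimes R_S\otimes S\to S\otimes V\otimes S$ is the Koszul differential. Hence $\Pi(S)$ is the bimodule of 2-cycles of $K(S)$.

We have $\Pi(S)_{\le2}=0$ and
$$\Pi(S)_3=\{(x,-x):x\in W_3\}\subset(V\otimes R_S)\oplus(R_S\otimes V).$$
These elements generate the 2-boundaries of $K(S)$. ∎

### 4.2 Proof of Theorem 2

In (a), condition (I) is necessary, because $F_1$ must embed in $U$. So we may assume it, and then $(\mathcal T,P)$ is a filtered presentation over $S$.

Every filtered presentation over a quadratic $S$ has $P\cap F_1=0$. Hence $P_1=0$, $P_2=P$ and $P_3=F_1P+PF_1$, and $(J_1)$ and $(J_2)$ hold. By Lemmas 4.1 and 4.2, under the hypothesis of (a) or of (b), $P$ is PBW if and only if $(J_3)$ holds. This proves (b).

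For (a) it remains to translate $(J_3)$. We have $C_3=(R\otimes_BM)\oplus(M\otimes_BR)$, and both summands embed in $T_3$. So $\Pi_3$ consists of the pairs $(x,-x)$ with $x$ in their intersection. For such a pair,
$$\theta(x,-x)=-\hat\alpha(x)-\hat\beta(x)\pmod P.$$
By (3), $(J_3)$ holds if and only if $\hat\alpha(x)+\hat\beta(x)\in P$ for all such $x$. The components of this condition in degrees 2, 1 and 0 are (i), (ii) and (iii). ∎

### 4.3 Deformed actions

We check that deformed actions, as in [SW2], give filtered presentations. Let a bialgebra $H$ act on $V$, preserving $\mathfrak a$, and let $\lambda:H\otimes V\to H$ be linear. Let $\mathcal T_\lambda$ be generated by the algebra $H$ and the space $V$, with relations
$$hv=\sum(h_1\cdot v)h_2+\lambda(h,v).$$
Expanding $1v$ and $(hh')v$ shows that $H$ can embed in $\mathcal T_\lambda$ only if
$$\lambda(1,v)=0,\qquad\lambda(hh',v)=\sum\lambda(h,h_1'\cdot v)h_2'+h\lambda(h',v).$$

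Assume these identities. Let $V$ act on $T(V)\otimes H$ by left concatenation. Let $h\in H$ act on $1\otimes H$ by multiplication, and then recursively by
$$h(vw)=\sum(h_1\cdot v)(h_2w)+\lambda(h,v)w.$$
The identities and induction on degree show that this makes $T(V)\otimes H$ a $\mathcal T_\lambda$-module. Evaluation at $1$ is a left inverse to the surjection $T(V)\otimes H\to\mathcal T_\lambda$, which is therefore bijective.

So $\mathcal T_\lambda$ satisfies the first axiom of a filtered presentation, with $\operatorname{gr}\mathcal T_\lambda=T(V)\#H$. Theorems 2(b) and 3(b) thus apply to simultaneous deformations of the action and the relations.

## 5. Reduced commutative algebras

Let $\mathcal O=\operatorname{Sym}V=k[x_1,\dots,x_\nu]$ and $S=\mathcal O/\mathfrak b$ be as in Theorem 3. Let $\Lambda\subset V\otimes V$ be the span of the commutators. Choose a homogeneous basis $\tilde f_1,\dots,\tilde f_\mu$ of a graded complement of $\Lambda$ in $R_S$. The images $f_i\in\mathcal O$ generate $\mathfrak b$, and they form a basis of $\mathfrak b_2$ if $d=2$.

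Give the basis vector $e_i$ of $\mathcal O^\mu$ the degree $d_i=\deg\tilde f_i\le d$. Let $\mathrm{Syz}$ be the kernel of the map $\mathcal O^\mu\to\mathcal O$, $e_i\mapsto f_i$. Let $\mathrm{Kos}\subset\mathrm{Syz}$ be generated by the elements $f_ie_j-f_je_i$. Write $\kappa(\mathfrak p)$ for the residue field of a prime $\mathfrak p$.

**Lemma 5.1.** *There is a graded bimodule surjection $\Pi(S)\to\mathrm{Syz}/\mathrm{Kos}$ whose kernel is generated in degrees $\le d+1$. Hence, for $m\ge d+1$,*
$$\Pi^{(m)}(S)\cong\mathrm{Syz}/(\mathrm{Kos}+\mathcal O\,\mathrm{Syz}_{\le m}).$$

*Proof.* Put $Y=T(V)\otimes R_S\otimes T(V)$ and $Y_\Lambda=T(V)\otimes\Lambda\otimes T(V)$. Let $Z\subset Y$ be the kernel of multiplication. Define $\pi:Y\to\mathcal O^\mu$ by $\pi(Y_\Lambda)=0$ and $\pi(a\otimes\tilde f_i\otimes b)=\bar a\bar b\,e_i$.

Multiplication maps $Y_\Lambda$ onto the kernel of $T(V)\to\mathcal O$. So any lift of an element of $\mathrm{Syz}$ can be corrected by an element of $Y_\Lambda$ to lie in $Z$. Hence $\pi(Z)=\mathrm{Syz}$. The span of the trivial syzygies maps onto $\mathrm{Kos}$. We obtain the required surjection, and its kernel is the image of $Z\cap\ker\pi$.

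As a $T(V)$-bimodule, $\ker\pi$ is generated by $Y_\Lambda$ and two further families.

- The elements $v\otimes\tilde f_i\otimes1-1\otimes\tilde f_i\otimes v$, for $v\in V$. Modulo $Y_\Lambda$, each is congruent to an element $\sigma_{v,i}\in Z$ of degree $d_i+1$.
- The elements $q\otimes\tilde f_i\otimes1$, for $q\in\Lambda$. Modulo $Y_\Lambda$, each is congruent to the trivial syzygy $q\otimes\tilde f_i\otimes1-1\otimes q\otimes\tilde f_i$.

So, modulo trivial syzygies, $Z\cap\ker\pi$ is generated by the $\sigma_{v,i}$ and $Z\cap Y_\Lambda$. Now $Z\cap Y_\Lambda$ consists of the syzygies of the presentation $\mathcal O=T(V)/(\Lambda)$, and $\operatorname{Tor}_3^{\mathcal O}(k,k)$ is concentrated in degree 3. By Proposition 3.1, $Z\cap Y_\Lambda$ is generated in degree 3 modulo trivial syzygies. ∎

**Lemma 5.2.** *Let $m\ge d+1$. Suppose that, for each minimal prime $\mathfrak p$ of $\mathfrak b$, the image of $\mathrm{Syz}_{\le m}$ in $\kappa(\mathfrak p)^\mu$ spans a space of dimension at least $\mu-\operatorname{ht}\mathfrak p$. Then $\operatorname{Hom}_S(\Pi^{(m)}(S),S)=0$.*

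*Proof.* Fix $\mathfrak p$, of height $h$. Since $\mathfrak b$ is radical, $\mathfrak b_{\mathfrak p}=\mathfrak p\mathcal O_{\mathfrak p}$. After renumbering, $f_1,\dots,f_h$ is a regular system of parameters of $\mathcal O_{\mathfrak p}$. For $j>h$, write $f_j=\sum_{i\le h}a_{ji}f_i$ in $\mathcal O_{\mathfrak p}$, and put $s_j=e_j-\sum_ia_{ji}e_i$.

In the basis $e_1,\dots,e_h,s_{h+1},\dots,s_\mu$, the localized Koszul complex is that of the sequence $(f_1,\dots,f_h,0,\dots,0)$. Hence
$$(\mathrm{Syz}/\mathrm{Kos})_{\mathfrak p}=\bigoplus_{j>h}\kappa(\mathfrak p)s_j.$$
This space has dimension $\mu-h$, and reduction modulo $\mathfrak p$ embeds it in $\kappa(\mathfrak p)^\mu$. By the hypothesis and Lemma 5.1, $\Pi^{(m)}(S)_{\mathfrak p}=0$. The lemma follows because $S$ embeds in $\prod_{\mathfrak p}\kappa(\mathfrak p)$. ∎

Theorem 3(a) is the case $d=2$, $m=3$ of Lemma 5.2, combined with Lemma 4.2. For (b) we construct enough syzygies of low degree.

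**Lemma 5.3.** *Let $\mathfrak p\subset\mathcal O$ be a homogeneous prime of height $h$. There is a class $\eta\in\operatorname{Ext}^h_{\mathcal O}(\mathcal O/\mathfrak p,\mathcal O)$ of degree $-h$ whose localization at $\mathfrak p$ is nonzero.*

*Proof.* Put $D=\mathcal O/\mathfrak p$ and $r=\nu-h$. For a regular sequence $u_1,\dots,u_h$ in $\mathfrak p$, we have $\operatorname{Ext}^h(D,\mathcal O)\cong\operatorname{Hom}(D,\mathcal O/(u))$. The only associated prime of this module is $\mathfrak p$, since $(u)$ is unmixed. So it suffices to find a nonzero class of degree $-h$.

First let $k$ be algebraically closed. General linear forms $y_1,\dots,y_r$ are a system of parameters of $D$, and their differentials are a basis of $\Omega_{\operatorname{Frac}D/k}$. So $D$ is finite over $D'=k[y_1,\dots,y_r]$, and the extension of fraction fields is separable. Since $D'$ is normal, the trace is a nonzero $D'$-linear map $D\to D'$ of degree 0.

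By graded local duality over $\mathcal O$ and over $D'$,
$$\operatorname{Ext}^h_{\mathcal O}(D,\mathcal O(-\nu))\cong\operatorname{Hom}_{D'}(D,D'(-r)),$$
since both sides are the graded dual of the top local cohomology of $D$. The trace has degree $r$ on the right. It gives a nonzero class of degree $r-\nu=-h$ in $\operatorname{Ext}^h(D,\mathcal O)$.

For general $k$, put $\bar{\mathcal O}=\mathcal O\otimes\bar k$ and choose a minimal prime $\bar{\mathfrak p}$ of $\mathfrak p\bar{\mathcal O}$. It is homogeneous of height $h$. The kernel of $D\otimes\bar k\to\bar{\mathcal O}/\bar{\mathfrak p}$ has grade at least $h$. So $\operatorname{Ext}^h(\bar{\mathcal O}/\bar{\mathfrak p},\bar{\mathcal O})$ embeds in $\operatorname{Ext}^h(D,\mathcal O)\otimes\bar k$, which is therefore nonzero in degree $-h$. ∎

**Proof of Theorem 3(b).** Put $m=c(d-1)+d$, so that $m\ge d+1$. By Lemma 4.1, it suffices to verify the hypothesis of Lemma 5.2. That hypothesis is vacuous at primes of height $\mu$. So let $\mathfrak p$ be a minimal prime of height $h\le c$. Number the $f_i$ so that $f_1,\dots,f_h$ generate $\mathfrak p\mathcal O_{\mathfrak p}$.

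Let $K_\bullet$ be the Koszul complex on $f_1,\dots,f_\mu$, and let $L_\bullet$ be a graded free resolution of $\mathcal O/\mathfrak p$. The surjection $S\to\mathcal O/\mathfrak p$ lifts to a graded chain map $\psi:K_\bullet\to L_\bullet$. Represent $\eta$ by a cocycle $L_h\to\mathcal O$, and compose it with $\psi_h$. This gives a map $\omega:K_h\to\mathcal O$ of degree $-h$ that vanishes on boundaries.

For $j>h$, put $(i_0,\dots,i_h)=(j,1,\dots,h)$ and
$$\tau_j=\sum_{a=0}^h(-1)^a\,\omega\big(e_{i_0}\wedge\dots\wedge\widehat{e_{i_a}}\wedge\dots\wedge e_{i_h}\big)\,e_{i_a}.$$
Since $\omega$ kills the boundary of $e_{i_0}\wedge\dots\wedge e_{i_h}$, the element $\tau_j$ lies in $\mathrm{Syz}$. Its degree is
$$d_j+d_1+\dots+d_h-h\le h(d-1)+d\le m.$$
The coefficient of $e_j$ in $\tau_j$ is $u=\omega(e_1\wedge\dots\wedge e_h)$, and no other $e_{j'}$ with $j'>h$ occurs.

After localizing at $\mathfrak p$, the Koszul complex on $f_1,\dots,f_h$ is a free resolution of $\kappa(\mathfrak p)$. So $\psi$ restricts to a homotopy equivalence from it to $(L_\bullet)_{\mathfrak p}$. Under the resulting identification $\operatorname{Ext}^h(\kappa(\mathfrak p),\mathcal O_{\mathfrak p})\cong\kappa(\mathfrak p)$, the class $\eta_{\mathfrak p}$ corresponds to $u$ modulo $\mathfrak p$. Hence $u\notin\mathfrak p$, and the $\mu-h$ syzygies $\tau_j$ are linearly independent over $\kappa(\mathfrak p)$. ∎

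**Proof of Theorem 3(c).** Take variables $x_j$ and $a_{ij}$, for $0\le i\le c$ and $1\le j\le c$. Let $\mathfrak b$ be generated by the $\mu=c+1$ quadrics $f_i=\sum_ja_{ij}x_j$.

After $x_j$ is inverted, the $f_i$ can replace the $a_{ij}$ as coordinates. Hence $S[x_j^{-1}]$ is a domain, and every minimal prime of $\mathfrak b$ other than $(x_1,\dots,x_c)$ has height $c+1=\mu$. The same observation shows that any $c$ of the $f_i$ generate an ideal of height $c$, and so form a regular sequence.

The ring $S$ is reduced. This is a case of [DS], and here is a direct proof. Grade $S$ by degree in $x$. On $\mathbb P=\mathbb P^{c-1}_{k[a]}$, the Koszul complex of the $f_i$ resolves the structure sheaf of their zero scheme. For $t\ge1$ and $i\ge2$, we have $H^{i-1}(\mathbb P,\mathcal O_{\mathbb P}(t-i))=0$. So every form of $x$-degree $t\ge1$ that vanishes on this scheme lies in $\mathfrak b$. Thus $S$ embeds in the reduced ring $k[a]\times\prod_jS[x_j^{-1}]$.

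Part (b) therefore applies with this $c$. Take $\mathcal T=T(V)$ and
$$P=\Lambda+\operatorname{span}(\tilde f_0-1,\tilde f_1,\dots,\tilde f_c).$$
Let $\Delta_i$ be the maximal minor of $(a_{ij})$ that omits row $i$. The identity $\sum_i(-1)^i\Delta_if_i=0$ gives $\Delta_0=0$ in $U$, whereas $\Delta_0\ne0$ in $S$. So $P$ is not PBW.

It remains to check $(J_n)$ for $n\le c+1$. Grade $\mathcal O$ by the degree in $x$ and by the degree in each row of $(a_{ij})$, and give $e_i$ the multidegree of $f_i$. A nonzero multihomogeneous syzygy of total degree $\le c+1$ has $x$-degree at least 1, so it has degree 0 in some row. It involves at most $c$ of the $f_i$, and hence lies in $\mathrm{Kos}$.

By the proof of Lemma 5.1, $\Pi(S)_{\le c+1}$ therefore lies in the subbimodule generated by $Z\cap Y_\Lambda$ and the $\sigma_{v,i}$. The map $\theta$ kills these elements, since $\Lambda\subset P$ and the constant $1$ commutes with $V$. By (3), $(J_n)$ holds for all $n\le c+1$. ∎

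## 6. Proof of Theorem 4

### 6.1 Commutative examples

Fix $n\ge4$. Let $\mathcal G$ be the line graph of the complete graph $K_n$. Its vertices are the 2-element subsets $e$ of $\{1,\dots,n\}$, and two of them are adjacent when they share exactly one element. Put
$$S=k[x_e,y_e]/\mathfrak b,\qquad\mathfrak b=(f_{ee'}=x_ey_{e'}-x_{e'}y_e:\ e,e'\text{ adjacent}).$$
The group $\mathfrak S_n\times GL_2(k)$ acts on $S$ by graded automorphisms.

We use the following facts about the binomial edge ideal of a connected graph [HHHKR, §§2–3]. The ideal is radical. Its minimal primes $\mathfrak p_W$ are indexed by the sets $W$ of vertices such that restoring any one vertex of $W$ lowers the number of components of $\mathcal G\setminus W$. The prime $\mathfrak p_W$ is generated by the $x_e,y_e$ with $e\in W$, and by the $f_{ee'}$ with $e,e'$ in the same component $\mathcal G_j$ of $\mathcal G\setminus W$. Its height is
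$$2|W|+\sum_j(|\mathcal G_j|-1).$$

In our case, the condition on $W$ says that each edge in $W$ joins two different components of $K_n\setminus W$, neither of them a single point. So $W$ is the set of edges between the blocks of a partition of $\{1,\dots,n\}$ into blocks of size at least 2. A block of size $b$ gives a component $\mathcal G_j$ with $\binom b2$ vertices.

**The rank condition.** Write $[e,e']=-[e',e]$ for the basis vector that maps to $f_{ee'}$. Each triangle of $\mathcal G$ gives a linear syzygy
$$x_e[e',e'']+x_{e'}[e'',e]+x_{e''}[e,e'].$$
We show that the quotient of $\kappa(\mathfrak p_W)^\mu$ by these syzygies has dimension at most $\operatorname{ht}\mathfrak p_W$. Note that $x_e=0$ in $\kappa(\mathfrak p_W)$ exactly when $e\in W$. There are three kinds of basis vector.

1. Suppose $e,e'\in W$ share the element $a$. Choose $e''\notin W$ containing $a$. The triangle $e,e',e''$ gives $[e,e']=0$.

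2. Suppose $e\in W$ and $a\in e$. The triangles through $e$ make all the $[e,e']$ with $a\in e'$ and $e'\notin W$ proportional. So each $e\in W$ contributes at most 2 to the dimension.

3. Consider a block, labelled $1,\dots,b$. For adjacent $e,e'$ inside it, put $u(e,e')=[e,e']/(x_ex_{e'})$. These elements sum to zero around each triangle. Using triangles of edges with a common endpoint, their span is generated by the $u(12,1a)$ with $a\ge3$ and the $u(1a,aa')$ with distinct $a,a'\ge2$. The triangle $1a,\,aa',\,1a'$ shows that only $a<a'$ is needed. So the block contributes at most $(b-2)+\binom{b-1}2=\binom b2-1$.

The total is at most $\operatorname{ht}\mathfrak p_W$. By Lemmas 5.2 and 4.2, $\operatorname{Hom}_S(\mathcal H(S),S)=0$.

**A minimal syzygy of degree $n$.** The edges $e_1,\dots,e_n$ of a Hamilton cycle of $K_n$ form an induced cycle in $\mathcal G$. Since $f_{ee'}/(x_ex_{e'})=y_{e'}/x_{e'}-y_e/x_e$, the element
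$$s=\sum_{i\in\mathbb Z/n}\Big(\prod_{j\ne i,i+1}x_{e_j}\Big)[e_i,e_{i+1}]$$
is a syzygy of degree $n$.

Use the multigrading in which $x_e$ and $y_e$ both have degree the basis vector indexed by $e$. A syzygy of multidegree strictly below that of $s$ involves only the binomials along a path. These form a regular sequence, because their leading terms are pairwise coprime in a suitable lexicographic order. So such a syzygy lies in $\mathrm{Kos}$.

On the other hand $s\notin\mathrm{Kos}$, since its coefficients are not in $\mathfrak b$. Thus $s$ is a minimal generator of $\mathrm{Syz}/\mathrm{Kos}$. Lemma 5.1 and Proposition 3.1 give $\operatorname{Tor}_3^S(k,k)_n\ne0$. This proves (a). ∎

### 6.2 An example with $t_3=\infty$

The construction is modelled on the Stallings–Bieri examples in group theory. Let
$$\Gamma=k\langle x_1,y_1\rangle\otimes k\langle x_2,y_2\rangle\otimes k\langle x_3,y_3\rangle\otimes k[t]=T(V')/(R_\Gamma).$$
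This is a Koszul algebra with $\dim V'=7$. Let $L=k[y]$ be the quotient of $\Gamma$ given by $x_i\mapsto0$, $t\mapsto0$ and $y_i\mapsto y$. Let $\mathfrak n$ be the kernel of $\Gamma\to L$.

**The resolution of $L$.** Tensor together the standard resolutions of $k$ over the four factors of $\Gamma$. This shows that $\operatorname{Tor}^\Gamma(k,L)$ is the homology of a tensor product over $L$ of four two-term complexes: three copies of $L(-1)^2\xrightarrow{(0,y)}L$, and one copy of $L(-1)\xrightarrow{0}L$.

Each of the first three is the direct sum of $D=[L(-1)\xrightarrow{y}L]$ and a copy of $L(-1)$ in homological degree 1. Expand the product. Any summand that contains a factor $D$ has its $i$-th homology concentrated in degree $i$. The remaining summands are $L(-3)$ in homological degree 3 and $L(-4)$ in homological degree 4.

So $L_i=\operatorname{Tor}_i^\Gamma(k,L)$ is concentrated in degree $i$ for $i\le2$, while $L_3$ is nonzero in every degree $\ge3$. In the minimal free resolution $\Gamma\otimes L_\bullet$ of $L$, we have $\dim L_1=6$ and $L_2\subset V'\otimes L_1$. Put
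$$Z=\ker(\Gamma\otimes L_2\to\Gamma\otimes L_1),\qquad \bar Z=Z/\Gamma Z_3 .$$
Then $\bar Z$ has minimal generators in every degree $\ge4$.

We claim that $t\bar Z=0$. The element $t$ is central and kills $L$. So multiplication by $t$ on the resolution has the form $\delta h+h\delta$, where $\delta$ is the differential and $h$ is a $\Gamma$-linear homotopy of internal degree 1. For $s\in Z$ we get $ts=\delta h(s)$. This lies in $\Gamma Z_3$, because $\delta h(L_2)\subset Z_3$.

**The algebra.** Treat $L_1$ as a space of new generators of degree 1, and put
$$S=T(V'\oplus L_1)/(R_\Gamma\oplus L_2).$$
This is a quadratic algebra on 13 generators. Since $\mathfrak n=\operatorname{coker}(\Gamma\otimes L_2\to\Gamma\otimes L_1)$, we have
$$S=T_\Gamma(\mathfrak n\otimes\Gamma)=\bigoplus_{j\ge0}\mathfrak n^{\otimes j}\otimes\Gamma .$$
So $S$ is a free right $\Gamma$-module, and left multiplication by $t$ is injective on $S$.

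Sorting tensors by the positions of their $L_1$ factors gives
$$W_3(S)=W_3(\Gamma)\oplus\big((R_\Gamma\otimes L_1)\cap(V'\otimes L_2)\big)=W_3(\Gamma)\oplus Z_3 .$$
The complex $K(S)$ has the subcomplex $S\otimes_\Gamma K(\Gamma)\otimes_\Gamma S$. The homology of this subcomplex is $\operatorname{Tor}^\Gamma(S,S)$, which vanishes in positive homological degrees. In homological degrees 3, 2 and 1, the quotient complex is
$$S\otimes_\Gamma\big(\Gamma\otimes Z_3\to\Gamma\otimes L_2\to\Gamma\otimes L_1\big)\otimes S .$$
Since $S$ is free as a right $\Gamma$-module, it follows that
$$\mathcal H(S)\cong S\otimes_\Gamma\bar Z\otimes S .$$

As a left $S$-module, this is generated by $1\otimes\bar Z\otimes S$, which is killed by $t$. Hence $\operatorname{Hom}_S(\mathcal H(S),S)=0$.

Finally, $k\otimes_S\mathcal H(S)\otimes_Sk=k\otimes_\Gamma\bar Z$ is nonzero in every degree $n\ge4$. By Lemma 4.2 and Proposition 3.1, so is $\operatorname{Tor}_3^S(k,k)$. This proves (b). ∎
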